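\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Ergodicity of the East model and of oriented\\ kinetically constrained models under small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding independent noise to a kinetically constrained model (KCM) removes its blocked configurations, but in general also destroys its explicit reversible measure. G{\l}uchowski and Menz asked whether a small noise makes a KCM ergodic. For the East model they proved it when the noise does not favor the facilitating spin. The opposite case contains the open part of the positive rates conjecture for one-sided nearest neighbor spin systems. We answer their question for oriented KCMs in every dimension. If the densities of facilitating spins of the model and of the noise both exceed the bootstrap percolation threshold $q_c$, any small enough noise makes the dynamics exponentially ergodic. For the East model $q_c=0$, so this covers every density and every bias. If $q_c>0$, as for the North-East model, we show that at every density above $q_c$ there are arbitrarily small noises with positive rates under which two phases coexist.
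\end{abstract}

\section{Introduction}

A kinetically constrained model (KCM) is a dynamics on $\{0,1\}^{\Z^d}$ in which a spin may be resampled only when a prescribed pattern of zeros is present near it. The new spin is $0$ with probability $q$, so the product measure with density $q$ of zeros is reversible. These models come from the physics of glasses (see \cite{HT_book}). Two standard examples are the \emph{East model}, in which $x$ needs a zero at one of the sites $x-e_i$, and the \emph{North-East model}, in which $x\in\Z^2$ needs zeros at both $x-e_1$ and $x-e_2$. Both are \emph{oriented}: the constraint only looks into an open half-space.

Every KCM has blocked configurations. The obvious way to remove them is to add \emph{noise}: each spin is also resampled at a small rate $\eps$, whatever the constraint, and then becomes $0$ with probability $r$. If $r=q\in(0,1)$, the product measure is still reversible and the dynamics is ergodic (see \cite{MT}). If $r\neq q$, the invariant measures are not explicit, so the spectral methods on which the theory of KCMs rests are lost. The dynamics is not attractive either. Moreover, the process being perturbed is itself not ergodic, which rules out the usual perturbative criteria.

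G{\l}uchowski and Menz \cite{GM} asked whether adding a small noise makes a KCM ergodic, and conjectured that the East model on $\Z$ is ergodic for all $q\in(0,1)$, $r\in(0,1]$ and $\eps>0$. Their motivation is the positive rates problem. One-dimensional systems with positive rates are ergodic when they are attractive, two-state and nearest neighbor \cite{Gray82}, but not in general \cite{Gacs}. For two-state systems in which a site only sees itself and one neighbor, the cases still open are all noisy East models with $r>q$ \cite{GM}. G{\l}uchowski and Menz proved their conjecture for $r\leq q$, using the positivity of a dual expansion. This positivity fails for every $r>q$, however small $\eps$ is.

In this article, we settle the small noise question for oriented KCMs in all dimensions. Let $q_c$ be the critical density of the associated bootstrap percolation. When $q$ and $r$ are larger than $q_c$, we prove that every small enough noise makes the dynamics ergodic, at an exponential speed that is uniform in the initial configuration. When $q_c>0$, we prove that for every $q>q_c$ the dynamics has two invariant measures if $r$ and $\eps$ are small. Thus small noise always makes an oriented KCM ergodic if and only if $q_c=0$. In particular, the conjecture of \cite{GM} holds for all $q$ and $r$ when $\eps\leq\eps_0(q)$. We do not prove it for intermediate values of $\eps$, so the positive rates problem above is not completely solved here.

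Our starting point is the argument by which Mar\^ech\'e \cite{Mareche} proved exponential convergence for the noiseless $d$-dimensional East model. Given the history of the sites below it, a site that has been updated carries a fresh spin. By Markov's inequality it is then in a favorable state for a positive fraction of the time, and such conditional estimates multiply along an oriented chain. (Earlier uses of orientation include \cite{KL,CMST,CM}; see \cite{Chleboun} for the mixing time of noiseless oriented KCMs.) We apply this argument to blocks, and add a new use of freshness. By changing the coin used at the \emph{last} update of each site in a time window, two copies of the dynamics can be made to agree on a whole block at once. Agreement then spreads faster than the dynamics can carry information.

We also use Toom's contours \cite{Toom}, in the form of the cycles of \cite{SST}. Toom contours and last passage fronts were introduced in the study of KCMs by Hartarsky and F.~L.~Toninelli \cite{HT}, for $q$ close to $1$. The stability of the frozen phase in Section \ref{sec_coex} is a variant of known results on Toom's model \cite{Toom,Chen,Gray99}; what is new there is that the other phase survives down to $q_c$.

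Section \ref{sec_not} gives the definitions and the statements. Ergodicity is proved in Section \ref{sec_erg} and coexistence in Section \ref{sec_coex}.

\section{Notations and results}\label{sec_not}

We fix $d\geq1$ and write $\N=\{0,1,\dots\}$. An \emph{update family} $\cU$ is a finite nonempty collection of finite nonempty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. We denote by $\cN$ the union of the rules. The family is \emph{oriented} if there is $u\in\mathbb{R}^d$ such that $\langle y,u\rangle<0$ for all $y\in\cN$. A configuration $\eta\in\{0,1\}^{\Z^d}$ satisfies the \emph{constraint} at $x$ if it vanishes on $x+X$ for some $X\in\cU$. The East model has the $d$ rules $\{-e_i\}$, and the North-East model has the single rule $\{-e_1,-e_2\}$.

Let $q,r\in[0,1]$ and $\eps>0$. Each site carries a Poisson process of rate $1$, whose points are \emph{rings}, and one of rate $\eps$, whose points are \emph{noise marks}. Rings and noise marks are called \emph{marks}, and each has a \emph{label} uniform in $[0,1]$. All these variables are independent.
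\begin{itemize}
\item A ring at $x$ is an \emph{update} if the constraint at $x$ holds at that time. The spin at $x$ then becomes $0$ if the label is at most $q$, and $1$ otherwise. Other rings have no effect.
\item At a noise mark at $x$, the spin at $x$ becomes $0$ if the label is at most $r$, and $1$ otherwise.
\end{itemize}
This defines a Feller process $(\eta_t)_{t\geq0}$ (see \cite{Liggett}). We write $\PP_\eta$ and $\EE_\eta$ when it starts from $\eta$. It is \emph{ergodic} if it has a unique invariant measure and converges to it from every initial configuration. The parameters $p$ and $s$ of \cite{GM} are $1-q$ and $1-r$.

\medskip

For $A\subset\Z^d$, bootstrap percolation is defined by $A_0=A$ and
\[
A_{n+1}=A_n\cup\{x : x+X\subset A_n\text{ for some }X\in\cU\}.
\]
The \emph{closure} of $A$ is $[A]=\bigcup_nA_n$. A random set has \emph{density} $a$ if it contains each site independently with probability $a$. We let $q_c=q_c(\cU)$ be the infimum of the $a$ such that a set of density $a$ has $0\in[A]$ almost surely.

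The East model has $q_c=0$, since any element of $A$ on the ray $-\N e_1$ suffices. The North-East model has $q_c>0$, since $0\notin[A]$ if the origin starts an infinite oriented path avoiding $A$. Every oriented family has $q_c<1$: for any rule $X$, a site outside $[A]$ starts an infinite path with steps in $X$ avoiding $A$, which is impossible if $(1-a)|X|<1$. We will use two published results.
\begin{itemize}
\item[(H)] \cite[Theorem 1.6]{Hartarsky} If $\cU$ is oriented and $A$ has density $a>q_c$, there are $c,C>0$ such that $\PP(0\notin A_n)\leq Ce^{-cn}$ for all $n$.
\item[(BBMS)] \cite[Corollary 1.6]{BBMS} Call a unit vector $u$ \emph{stable} if every rule contains some $y$ with $\langle y,u\rangle\geq0$. In dimension at least $2$, an update family has $q_c>0$ if and only if every open hemisphere contains a nonempty open set of stable vectors.
\end{itemize}

Our main result is the following.

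\begin{theorem}\label{thm_erg}
Let $\cU$ be oriented and $q_*\in(q_c,1]$. There exists $\eps_0=\eps_0(\cU,q_*)>0$ such that for all $q,r\in[q_*,1]$ and $\eps\in(0,\eps_0]$, the dynamics has a unique invariant measure $\pi$. Moreover, there are $c,C>0$ depending only on $\cU$, $q_*$ and $\eps$ such that for all $t\geq0$ and all functions $f$ depending only on the spins in $[-t,t]^d$,
\[
\sup_\eta|\EE_\eta(f(\eta_t))-\pi(f)|\leq C\|f\|_\infty e^{-ct}.
\]
\end{theorem}

\begin{remark}
For the East model in any dimension, we can take $q_*=q$. The theorem then covers all $r\geq q$ and $\eps\leq\eps_0(q)$, including the case $r=1$ in which the noise only creates zeros. This is the range of $r$ left open in \cite{GM}. For $0<r<q$, where \cite{GM} proves ergodicity for every $\eps$, the choice $q_*=r$ gives an exponential speed for small $\eps$.
\end{remark}

When $q_c>0$, a condition on $r$ is really needed.

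\begin{theorem}\label{thm_coex}
Let $\cU$ be oriented with $q_c>0$, and let $q\in(q_c,1]$. There exist $r_0,\eps_1>0$ such that for all $r\in[0,r_0]$ and $\eps\in(0,\eps_1]$, the dynamics has at least two invariant measures.
\end{theorem}

For $0<r<1$ all flip rates are positive, so this coexistence is not due to blocked configurations. Since $q_c<1$, the two theorems give the following answer to the question of \cite{GM}.

\begin{corollary}
For an oriented update family, the following are equivalent:
\begin{itemize}
\item[(i)] for all $q,r\in(0,1)$, the dynamics is ergodic for all small enough $\eps>0$;
\item[(ii)] $q_c=0$.
\end{itemize}
\end{corollary}

\begin{remark}
When $q_c>0$, we do not locate the transition in $r$ between $r_0$ and $q_c$.
\end{remark}

\section{Proof of Theorem \ref{thm_erg}}\label{sec_erg}

We first record the freshness property given by the orientation (Section \ref{sub_fresh}). We use it to show that long periods without updates are exponentially unlikely, with constants independent of $\eps$ and whatever happens far away (Section \ref{sub_sleep}). We then couple two copies of the dynamics block by block, and show that the front of agreement is fast (Section \ref{sub_front}). Comparing it with the speed of propagation of information gives the theorem (Section \ref{sub_end}).

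\subsection{Conditioning on the lower sites}\label{sub_fresh}

We may assume that $\cN\subset(-\N)^d$. Indeed, there is a primitive vector $w\in\Z^d$ with $\langle y,w\rangle<0$ on $\cN$. Complete it into a basis $w,w_2,\dots,w_d$ of $\Z^d$. For a large integer $M$, the map
\[
x\mapsto(\langle x,w\rangle,\langle x,w_2+Mw\rangle,\dots,\langle x,w_d+Mw\rangle)
\]
is an automorphism of $\Z^d$ that sends $\cN$ into $(-\N)^d$. It preserves $q_c$, and sends $[-t,t]^d$ into $[-\kappa t,\kappa t]^d$ for some $\kappa=\kappa(\cU)\geq1$. We work in these coordinates from now on, and set $\rho=\max_{y\in\cN}\|y\|_\infty$.

We write $y\leq x$ for the coordinatewise order, and call $h(x)=x_1+\dots+x_d$ the \emph{height} of $x$. The initial configuration will always be deterministic. The trajectory of the spin at $x$ then depends only on the marks at sites $y\leq x$. Whether a ring at $x$ is an update does not depend on the labels at $x$.

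For $\Delta\subset\Z^d$ finite and $s\geq0$, let $\cF(\Delta,s)$ be the $\sigma$-algebra generated by all the marks outside $\Delta\times(s,\infty)$, with their labels. It grows when $\Delta$ shrinks or $s$ grows. We say that $\Delta$ is \emph{convex} if $x\leq y\leq z$ and $x,z\in\Delta$ imply $y\in\Delta$. In that case, a site outside $\Delta$ that lies below a site of $\Delta$ has no site of $\Delta$ below it, so its whole trajectory is $\cF(\Delta,s)$-measurable.

\begin{lemma}\label{lem_fresh}
Let $\Delta$ be finite and convex, and $0\leq s\leq s'$. For $x\in\Delta$, let $Y_x$ be the label of the last update or noise mark at $x$ in $(s,s']$, or an additional independent uniform variable if there is none. Conditionally on $\cF(\Delta,s)$ and on the times of all rings and noise marks, the $Y_x$, $x\in\Delta$, are independent and uniform.
\end{lemma}

\begin{proof}
We reveal the labels and the additional variable of the sites of $\Delta$ one site at a time, by increasing height. When we reach $x$, the trajectories of the sites of $x+\cN$ are known, so we know which rings at $x$ are updates. We therefore know which of the variables attached to $x$ is $Y_x$, and this variable has not been revealed yet. Hence $Y_x$ is uniform given everything revealed so far, which includes the previous $Y_y$.
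\end{proof}

\subsection{Showing that updates occur regularly}\label{sub_sleep}

We fix $q_1\in(q_c,q_*)$ and $R>0$ such that $q_*(1-e^{-R})\geq q_1$. We treat two settings together; the second one is needed in Section \ref{sec_coex}.
\begin{itemize}
\item[(A)] $q,r\geq q_*$, the initial configuration is arbitrary, $s\geq R/\eps$ and $s_0=s-R/\eps$.
\item[(B)] $q\geq q_*$, $r$ is arbitrary, the initial configuration is identically $0$ and $s=s_0=0$.
\end{itemize}
Given integers $b\geq\rho$ and $T\geq1$, we define the cubes $C_v=bv+\{0,\dots,b-1\}^d$ for $v\in\Z^d$, and the time steps $J_n=(s+nT,s+(n+1)T]$ for $n\in\N$. A pair $(v,n)$ is a \emph{cell}. It is \emph{asleep} if some site of $C_v$ has no update during $J_n$.

\begin{proposition}\label{prop_sleep}
There exist $b$, $T$ and $\eps_2>0$, depending only on $\cU$ and $q_*$, such that the following holds in both settings for $\eps\leq\eps_2$. Let $v\in\Z^d$ and $0\leq n_1\leq n_2$, and let $\Delta$ be a finite set containing all the $C_w$ with $w\leq v$ and $h(v-w)\leq4d(n_2+1)$. Then
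\[
\PP\big((v,n)\text{ is asleep for all }n_1\leq n\leq n_2\,\big|\,\cF(\Delta,s_0)\big)\leq4^{-(n_2-n_1+1)}.
\]
\end{proposition}

\begin{proof}
For $v\in\Z^d$, we define two shells and a region:
\begin{gather*}
S_1(v)=\{w\leq v:1\leq h(v-w)\leq2d\},\qquad S_2(v)=\{w\leq v:2d+1\leq h(v-w)\leq4d\},\\
\Delta_v=\bigcup\{C_w:w\leq v,\ h(v-w)\leq4d\}.
\end{gather*}
The set $\Delta_v$ is convex. An asleep cell $(v,n)$ is an \emph{error} if $n=0$, or if $n\geq1$ and for some $j\in\{1,2\}$ no cell of $S_j(v)\times\{n-1\}$ is asleep. For $n\geq1$ we set $s_n=s+(n-1)T$. We need the following lemma, which is proved after the proposition.

\begin{lemma}\label{lem_cell}
For any $\delta>0$ there exist $b$, $T$ and $\eps_2>0$, depending only on $\cU$, $q_*$ and $\delta$, such that in both settings, for $\eps\leq\eps_2$ and every cell $(v,n)$,
\[
\PP\big((v,n)\text{ is an error}\,\big|\,\cF(\Delta_v,s_n)\big)\leq\delta.
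\]
\end{lemma}

We first multiply these bounds. Let $M=2(4d+1)^d$. We claim that if $\mathcal K$ is a finite set of cells $(w,n)$ with $\Delta_w\subset\Delta$, then
\begin{equation}\label{eq_product}
\PP\big(\text{all the cells of }\mathcal K\text{ are errors}\,\big|\,\cF(\Delta,s_0)\big)\leq\delta^{|\mathcal K|/M}.
\end{equation}
We keep at least $|\mathcal K|/M$ cells, whose indices $w$ are congruent modulo $4d+1$ and whose indices $n$ have the same parity. We order them by $h(w)$, then by $w$ in an arbitrary way, then by $n$.

Suppose that $(w',n')$ comes before $(w,n)$. The event that $(w',n')$ is an error depends only on the marks in the cubes $C_z$, $z\leq w'$, up to time $s+(n'+1)T$. If $w'=w$, this time is at most $s_n$. If $w'\neq w$, none of these cubes meets $\Delta_w$. Otherwise some $z$ below both $w$ and $w'$ would satisfy $h(w'-z)\leq h(w-z)\leq4d$, hence $\|w-w'\|_\infty\leq4d$, which contradicts the congruence. In both cases the event is $\cF(\Delta_w,s_n)$-measurable. Since $\cF(\Delta,s_0)\subset\cF(\Delta_w,s_n)$, applying Lemma \ref{lem_cell} to the cells from last to first gives \eqref{eq_product}.

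We now show that a long sleep forces many errors. If $\gamma=(w,n)$ is asleep and is not an error, we choose asleep cells $\varphi_j(\gamma)\in S_j(w)\times\{n-1\}$ for $j=1,2$. We define a directed graph whose vertices are the pairs $(\gamma,\downarrow)$ and $(\gamma,\uparrow)$, with $\gamma$ a cell. It has four kinds of edges:
\begin{itemize}
\item \emph{descents} $(\gamma,\downarrow)\to(\varphi_2(\gamma),\downarrow)$;
\item \emph{ascents} $(\varphi_1(\gamma),\uparrow)\to(\gamma,\uparrow)$;
\item \emph{turns} $(\gamma,\downarrow)\to(\gamma,\uparrow)$, when $\gamma$ is an error;
\item \emph{jumps} $((w,n),\uparrow)\to((w',n'),\downarrow)$, when $\|w-w'\|_\infty\leq4d$ and $|n-n'|\leq1$.
\end{itemize}
For every asleep cell $\gamma$, there is a path from $(\gamma,\downarrow)$ to $(\gamma,\uparrow)$. This is clear for an error. Otherwise, by induction on the time index, we may use
\[
(\gamma,\downarrow)\to(\varphi_2(\gamma),\downarrow)\rightsquigarrow(\varphi_2(\gamma),\uparrow)\to(\varphi_1(\gamma),\downarrow)\rightsquigarrow(\varphi_1(\gamma),\uparrow)\to(\gamma,\uparrow).
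\]

Suppose that $(v,n)$ is asleep for all $n_1\leq n\leq n_2$, and set $\lambda=n_2-n_1+1$. Joining the paths of these cells by jumps and erasing loops, we obtain a self-avoiding path from $((v,n_2),\downarrow)$ to $((v,n_1),\uparrow)$. Its cells $(w,n)$ satisfy $w\leq v$ and $h(v-w)\leq4dn_2$, so $\Delta_w\subset\Delta$. Let $k\geq1$ be its number of turns. They occur at $k$ distinct errors, and there are $k-1$ jumps, because turns and jumps alternate.

Let $n_\downarrow$ and $n_\uparrow$ be the numbers of descents and ascents, and consider $\psi(w,n)=2dn-h(w)$. A descent increases $\psi$ by at least $1$. An ascent or a turn does not decrease it. A jump decreases it by at most $6d^2$. The total change of $\psi$ is $-2d(\lambda-1)$, so
\[
n_\downarrow+2d(\lambda-1)\leq6d^2(k-1).
\]
Hence $k\geq\lambda/(3d)$ and $n_\downarrow\leq6d^2k$. The total change of the time index is nonpositive, so $n_\uparrow\leq n_\downarrow+k$. The path therefore has at most $15d^2k$ edges.

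Each edge is described by its kind and a bounded displacement, so at most $L^k$ such paths with $k$ turns are possible, for some $L=L(d)$. We choose $\delta$ so that $L\delta^{1/M}\leq8^{-3d}$. By \eqref{eq_product}, the probability in the proposition is at most
\[
\sum_{k\geq\lambda/(3d)}L^k\delta^{k/M}\leq2\cdot8^{-\lambda}\leq4^{-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cell}]
We assume $\eps\leq1$, and all probabilities are conditional on $\cF(\Delta_v,s_n)$. We fix $j\in\{1,2\}$ and set $a=1$ if $j=1$ and $a=2d+1$ if $j=2$. For a site of a cube $C_w$ with $w\leq v$, we call $h(v-w)$ its \emph{depth}. Among these sites, let $\Sigma$ be those of depth in $[a,a+2d-1]$, which form the cubes of $S_j(v)$. Let $\Gamma$ be those of depth in $[a,a+d-1]$.

We say that $Z\subset\Sigma$ is \emph{spanning} if $\Gamma\subset[Z]$. For $y\in\Gamma$, the set $y+\{-b,\dots,0\}^d$ is contained in $\Sigma$, and it determines whether $y$ is added during the first $\lfloor b/\rho\rfloor$ steps of bootstrap percolation. By (H), a subset of $\Sigma$ of density at least $q_1$ fails to be spanning with probability at most
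\[
\delta_1=|\Delta_v|\,Ce^{-c\lfloor b/\rho\rfloor},
\]
which tends to $0$ as $b\to\infty$. If $Z$ is spanning, then $[Z]$ contains all the sites of depth at most $a+d-1$. This follows by induction on the height, since a site $x$ of depth less than $a$ has $x+\cN$ at depth at most $a+d-1$.

We consider the $T$ times $\sigma=s+nT+i$, $0\leq i<T$, and two events for each of them.
\begin{itemize}
\item $\mathcal A_\sigma$: the zeros of $\eta_\sigma$ in $\Sigma$ form a spanning set.
\item $\mathcal G_\sigma$: during $(\sigma,\sigma+1]$ there is no noise mark in $\Delta_v$, every site of $\Delta_v$ rings exactly once with a label at most $q_*$, and these rings follow a fixed enumeration of $\Delta_v$ by increasing height.
\end{itemize}
The event $\mathcal G_\sigma$ is independent of $\cF(\Delta_v,\sigma)$, and has probability at least $\delta_2=(q_*e^{-2})^{|\Delta_v|}/|\Delta_v|!$.

On $\mathcal A_\sigma\cap\mathcal G_\sigma$, the cell $(v,n)$ is not asleep. Indeed, let $Z$ be the set of zeros of $\eta_\sigma$ in $\Sigma$. No zero of $\Delta_v$ is destroyed during $(\sigma,\sigma+1]$. Every site of $[Z]$ lies above a site of $Z$. By convexity, a site $x\in([Z]\setminus Z)\cap\Delta_v$ thus has a rule $X$ with $x+X\subset[Z]\cap\Delta_v$. By induction on the height, every site of $[Z]\cap\Delta_v$ is at $0$ just after its ring. For $x\in C_v$, the sites of $x+\cN$ have depth at most $d$, so they belong to $[Z]\cap\Delta_v$ and the ring at $x$ is an update.

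Let $\mathcal Q$ be the event that $\Delta_v$ has no noise mark during $J_{n-1}\cup J_n$ (during $J_0$ if $n=0$), so that $\PP(\mathcal Q^c)\leq2\eps T|\Delta_v|$. Let $\mathcal E$ be the event that no cell of $S_j(v)\times\{n-1\}$ is asleep if $n\geq1$, and the whole space if $n=0$. We claim that
\begin{equation}\label{eq_span}
\PP(\mathcal E\cap\mathcal Q\cap\mathcal A_\sigma^c)\leq\delta_1.
\end{equation}
We apply Lemma \ref{lem_fresh} to $\Delta_v$ and $(s_n,\sigma]$. In each of the three cases below, we find a set $Z\subset\Sigma$ of density at least $q_1$ on which $\eta_\sigma$ vanishes when $\mathcal E\cap\mathcal Q$ occurs. This proves \eqref{eq_span}.
\begin{itemize}
\item If $n\geq1$, we take $Z=\{x:Y_x\leq q_1\}$. On $\mathcal E\cap\mathcal Q$, each site of $\Sigma$ has an update and no noise mark in $(s_n,\sigma]$.
\item If $n=0$ in setting (B), we take the same set. On $\mathcal Q$, a site that has not been updated is still at $0$.
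\item If $n=0$ in setting (A), we take the sites that have a noise mark in $(s_0,s]$ and satisfy $Y_x\leq q_*$. This set has density $q_*(1-e^{-R})$, and its sites are at $0$ because $q,r\geq q_*$.
\end{itemize}

By \eqref{eq_span} and Markov's inequality, the probability that $\mathcal E\cap\mathcal Q$ occurs while fewer than $T/2$ of the $\mathcal A_\sigma$ occur is at most $2\delta_1$. On the other hand, conditioning successively on the $\cF(\Delta_v,\sigma)$ gives
\[
\EE\prod_\sigma\Big(\mathbf 1_{\mathcal A_\sigma^c}+\frac{\mathbf 1_{\mathcal A_\sigma\cap\mathcal G_\sigma^c}}{1-\delta_2}\Big)\leq1.
\]
So the probability that at least $T/2$ of the $\mathcal A_\sigma$ occur while $(v,n)$ is asleep is at most $(1-\delta_2)^{T/2}$. Summing over $j$, the probability of an error is at most
\[
4\delta_1+2(1-\delta_2)^{T/2}+2\eps T|\Delta_v|.
\]
We make this smaller than $\delta$ by choosing first $b$, then $T$, then $\eps_2$.
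\end{proof}

\subsection{Building a fast front of agreement}\label{sub_front}

In the rest of Section \ref{sec_erg}, $q,r\geq q_*$, the integers $b$ and $T$ are those of Proposition \ref{prop_sleep}, and ``$\eps$ small'' refers to a threshold depending only on $\cU$ and $q_*$. We set
\[
m=\lceil(\ln\eps)^2\rceil,\quad u=mT,\quad\ell=m^2b,\quad k_0=2d+4,\quad n_0=\lceil R/(\eps u)\rceil,\quad g=n_0+k_0.
\]
We use the \emph{blocks} $B_v=\ell v+\{0,\dots,\ell-1\}^d$ and the \emph{windows} $I_n=(nu,(n+1)u]$, and write $B_v^+=\bigcup_{e\in\{0,1\}^d}B_{v-e}$. As $\eps\to0$, we have $u/\ell\to0$, while a block is unlikely to receive a noise mark during a window.

Let $\mathcal H(v,n)$ be the event that at least one of the following holds:
\begin{itemize}
\item each of the windows $I_n,\dots,I_{n+k_0-1}$ contains a noise mark in $B_v$;
\item in one of these windows, some site of $B_v$ has no update.
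\end{itemize}
It depends only on the marks in the blocks $B_w$, $w\leq v$, up to time $(n+k_0)u$.

\begin{lemma}\label{lem_obstacle}
For $\eps$ small, any initial configuration, any $v$ and any $n\geq n_0$,
\[
\PP\big(\mathcal H(v,n)\,\big|\,\cF(B_v^+,nu-R/\eps)\big)\leq\eps^{2d+3}.
\]
\end{lemma}

\begin{proof}
The first case has conditional probability at most $(\eps u\ell^d)^{k_0}$. For the second, we fix $x\in B_v$ and $0\leq i<k_0$. We apply Proposition \ref{prop_sleep} in setting (A) to the cube containing $x$, with $s=(n+i)u$, $n_1=0$, $n_2=m-1$ and $\Delta=B_v^+$. This is allowed as soon as $4dm\leq m^2$. It shows that $x$ has no update in $I_{n+i}$ with conditional probability at most $4^{-m}$. Finally, $(\eps u\ell^d)^{2d+4}+k_0\ell^d4^{-m}\leq\eps^{2d+3}$ for $\eps$ small.
\end{proof}

We now fix $t>0$ and two initial configurations $\eta^1,\eta^2$. We set
\[
K=\kappa+e^2\rho|\cN|,\qquad N=\lceil Kt/\ell\rceil,\qquad V=\{-N,\dots,N\}^d,\qquad Q=\bigcup_{v\in V}B_v,
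\]
so that $Q$ is convex and contains all the sites of $[-Kt,Kt]^d$. Let $\omega$ be a family of labeled marks as in Section \ref{sec_not}, and let $\xi(x,n)$, $x\in\Z^d$, $n\in\N$, be independent uniform variables, independent of $\omega$. We build two families $\omega^1,\omega^2$ by changing some labels of rings in $Q$. \emph{Copy $i$} is the process $(\eta^i_s)_{s\geq0}$ started from $\eta^i$ and driven by $\omega^i$.

An \emph{attempt} at $(v,n)$ is the following operation, performed in each copy. We go through the sites $x\in B_v$ by increasing height. When we reach $x$, the trajectories of the lower sites during $I_n$ are known, so we know which rings at $x$ in $I_n$ are updates in this copy. If there is at least one, we replace the label of the last one by $\xi(x,n)$. The attempt \emph{succeeds} if the two copies agree on $B_v$ at time $(n+1)u$.

We treat the blocks $v\in V$ by increasing $h(v)$, and define $\tau(v)\in\N\cup\{\infty\}$ as follows. Let
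\[
a(v)=\max\big(\{n_0\}\cup\{\tau(v-e):e\in\{0,1\}^d\setminus\{0\},\ v-e\in V\}\big).
\]
We make attempts at $(v,n)$ for $n=a(v),a(v)+1,\dots$ until one succeeds. If this happens for the index $n$, we set $\tau(v)=n+1$. If it never happens, or if $a(v)=\infty$, we set $\tau(v)=\infty$. Outside the attempts, all labels are those of $\omega$.

Each $\omega^i$ has the law of $\omega$. To see this, we reveal all the times, the labels of the noise marks and the labels outside $Q$. By convexity, this determines the trajectories of the sites outside $Q$ that lie below $Q$. We then reveal the remaining labels and the $\xi(x,n)$ in the order of the construction: block by block, window by window, site by site. When we reach $x$ and $I_n$, we already know whether a label will be replaced, and which one. So the labels of $\omega^i$ at $x$ in $I_n$ are independent and uniform given all that was revealed before.

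Suppose that an attempt takes place at $(v,n)$, that $B_v$ has no noise mark in $I_n$, and that all its sites are updated during $I_n$ in both copies. Then in both copies the spin of $x\in B_v$ at time $(n+1)u$ is $\mathbf 1_{\{\xi(x,n)>q\}}$, so the attempt succeeds. Since the noise marks are common to the two copies, we obtain:
\begin{equation}\label{eq_fail}
\text{if attempts fail at }(v,n),\dots,(v,n+k_0-1),\text{ then }\omega^1\text{ or }\omega^2\text{ realizes }\mathcal H(v,n).
\end{equation}
Here $\mathcal H(v,n)$ is understood for copy $i$ when it is applied to $\omega^i$.

\begin{proposition}\label{prop_front}
For $\eps$ small, there is $t_0=t_0(\cU,q_*,\eps)$ such that for all $t\geq t_0$,
\[
\PP\big(\tau(v)u>t\text{ for some }v\in V\big)\leq2\eps^{t/(4(d+1)ug)}.
\]
\end{proposition}

\begin{proof}
We take $\eps$ so small that $2dk_0Ku/\ell\leq1/4$, and $t_0=4u(1+n_0+k_0(2d+1))$. Let $n_t=\lfloor t/u\rfloor$. For $t\geq t_0$, we have
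\begin{equation}\label{eq_budget}
n_t-n_0-k_0(2dN+1)\geq\frac t{2u}\qquad\text{and}\qquad2N+1\leq\frac tu.
\end{equation}

Suppose that $\tau(v)u>t$, and choose such a $v$ of minimal height. Then $a(v)\leq n_t$, and all the attempts at $(v,n)$ with $n<n_t$ fail. We go from $v$ to a block that realizes the maximum in $a(v)$, and repeat this until the maximum is $n_0$. Read in the opposite direction, this gives an increasing chain of at most $2dN+1$ blocks. Their attempts divide $\{n_0,\dots,n_t-1\}$ into consecutive runs, one for each block. In each run, all the attempts fail except possibly the last.

In a run of length $\lambda$ that starts at $a$ in the block $w$, we select the pairs $(w,n)$ with $n\in a+g\N$ and $n+k_0\leq a+\lambda-1$. There are at least $(\lambda-k_0)/g$ of them, and \eqref{eq_fail} applies to each. By \eqref{eq_budget}, we select at least $t/(2ug)$ pairs in total. Along them, $w$ is nondecreasing and $n$ is increasing, and two pairs with the same $w$ have indices $n$ at distance at least $g$.

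We keep one pair out of every $d+1$. A nondecreasing sequence in a translate of $\{0,1\}^d$ takes at most $d+1$ values. Therefore, if $(w',n')$ and $(w,n)$ are kept and come in this order, then
\begin{equation}\label{eq_sep}
w'\leq w,\quad n'<n,\qquad\text{and}\qquad w-w'\notin\{0,1\}^d\ \text{ or }\ n-n'\geq g.
\end{equation}
At least half of the kept pairs realize $\mathcal H$ in the same copy. So for one of the copies, there is a sequence of
\[
J=\Big\lceil\frac t{4(d+1)ug}\Big\rceil
\]
pairs in $V\times\{n_0,\dots,n_t-1\}$ that satisfies \eqref{eq_sep} and on which all the events $\mathcal H$ occur.

We fix a copy and a deterministic sequence satisfying \eqref{eq_sep}. Let $(w',n')$ come before $(w,n)$. If $w-w'\notin\{0,1\}^d$, no block $B_z$ with $z\leq w'$ meets $B_w^+$. If $n-n'\geq g$, then $(n'+k_0)u\leq nu-R/\eps$. In both cases $\mathcal H(w',n')$ is $\cF(B_w^+,nu-R/\eps)$-measurable. By Lemma \ref{lem_obstacle}, the $J$ events all occur with probability at most $\eps^{(2d+3)J}$.

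Each of the $d+1$ coordinates of the sequence is nondecreasing, and ranges in a set of at most $n_t$ integers by \eqref{eq_budget}. For $\eps$ small, the number of sequences is thus at most
\[
\binom{n_t+J}{J}^{d+1}\leq\big(e(1+4(d+1)g)\big)^{(d+1)J}\leq\eps^{-2(d+1)J},
\]
where we used $g\leq R/\eps+k_0+1$. A union bound over the sequences and the two copies gives the bound $2\eps^J$.
\end{proof}

\subsection{Ending the proof of Theorem \ref{thm_erg}}\label{sub_end}

A \emph{chain} of length $j$ from $(x,t)$ is a sequence of rings at sites $x_1=x,x_2,\dots,x_j$ and times $t\geq t_1>\dots>t_j$, with $x_{i+1}-x_i\in\cN$. These sites are distinct, so counting the expected number of chains gives
\begin{equation}\label{eq_chain}
\PP\big(\text{there is a chain of length }j\text{ from }(x,t)\big)\leq\frac{(|\cN|t)^j}{j!}\leq\Big(\frac{e|\cN|t}j\Big)^j.
\end{equation}

Suppose that the two copies differ at a site $y\in B_v$, $v\in V$, at a time $\sigma\geq\tau(v)u$. They agree on $B_v$ at time $\tau(v)u$, and they use the same marks and labels in $B_v$ afterwards. So there is a ring at $y$, at a time $\sigma'\in(\tau(v)u,\sigma]$, which is an update in only one copy. At that time the copies differ at some $y'\in y+\cN$. This site lies in a block $B_{v-e}$ with $e\in\{0,1\}^d$. If $v-e\in V$, then $\sigma'>\tau(v)u\geq\tau(v-e)u$, and we can repeat the argument from $(y',\sigma')$. The height decreases at each step, so we eventually leave $Q$.

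Consequently, if $\tau(v)u\leq t$ for all $v\in V$ and the copies differ at time $t$ at some $x\in[-\kappa t,\kappa t]^d$, there is a chain from $(x,t)$ of length at least $(K-\kappa)t/\rho=e^2|\cN|t$. By \eqref{eq_chain} and Proposition \ref{prop_front}, for $t\geq t_0$,
\[
\PP\big(\eta^1_t\text{ and }\eta^2_t\text{ differ in }[-\kappa t,\kappa t]^d\big)\leq2\eps^{t/(4(d+1)ug)}+(2\kappa t+1)^de^{-t}.
\]
Hence there are $c,C>0$, depending only on $\cU$, $q_*$ and $\eps$, such that
\[
|\EE_{\eta^1}(f(\eta_t))-\EE_{\eta^2}(f(\eta_t))|\leq C\|f\|_\infty e^{-ct}
\]
for all $t\geq0$, all $\eta^1,\eta^2$ and all $f$ depending only on the spins in $[-\kappa t,\kappa t]^d$.

Since the process is Feller on a compact space, it has an invariant measure $\pi$. Integrating over $\eta^2$ with respect to $\pi$ gives the inequality of the theorem. That inequality determines $\pi(f)$ for every local $f$, so $\pi$ is unique.\qed

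\section{Proof of Theorem \ref{thm_coex}}\label{sec_coex}

We keep the coordinates of Section \ref{sub_fresh}, and denote by $\mathbf 0$ and $\mathbf 1$ the two constant configurations. We will find $r_0,\eps_1>0$ and $T$ such that, for $r\leq r_0$, $\eps\leq\eps_1$ and $t\geq T$,
\begin{equation}\label{eq_two}
\PP_{\mathbf 0}(\eta_t(0)=0)\geq q/2\qquad\text{and}\qquad\PP_{\mathbf 1}(\eta_t(0)=0)\leq q/4.
\end{equation}
This is enough, because the limit points of the time averages of the law of a Feller process are invariant (see \cite[Chapter I]{Liggett}).

For the first inequality, we use Proposition \ref{prop_sleep} in setting (B) with $q_*=q$, and set $\eps_1=\min(\eps_2,1/(8T))$. Let $n\in\N$ be such that $(n+1)T\leq t<(n+2)T$. With probability at least $3/4-2\eps T\geq1/2$, the origin has an update and no noise mark in $(nT,t]$. This event is determined by $\cF(\{0\},nT)$ and the times of the marks. By Lemma \ref{lem_fresh}, conditionally on it, $\eta_t(0)=0$ with probability $q$. This part holds for every $r$.

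For the second inequality, we compare the zeros with a bootstrap percolation in space-time. We have $d\geq2$: in dimension $1$, any $\rho$ consecutive sites of $A$ below the origin put it in $[A]$, so $q_c=0$. Let $\cU'$ be the update family in $\Z^{d+1}$ whose rules are the $X\times\{0\}$ and the $X\times\{-1\}$, $X\in\cU$. Let $\theta(a)$ be the probability that the origin belongs to the $\cU'$-closure of a set of density $a$.

\begin{lemma}\label{lem_theta}
$\theta(a)\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
We first check that $q_c(\cU')>0$. By (BBMS), every open hemisphere of $\mathbb R^d$ contains an open set of $\cU$-stable vectors. It therefore contains one, $z$, that is orthogonal to no element of $\cN$. Every rule of $\cU$ then has an element $y$ with $\langle y,z\rangle>0$, so all the unit vectors close to $(z,0)$ are $\cU'$-stable. Given an open hemisphere of $\mathbb R^{d+1}$, we can choose $z$ so that $(z,0)$ lies in its closure. The hemisphere then contains a nonempty open set of $\cU'$-stable vectors, and (BBMS) gives $q_c(\cU')>0$.

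Let $0<a<q_c(\cU')$, so that $\theta(a)<1$. The union of $k$ independent sets of density $a/k$ has density at most $a$. If the origin is outside the closure of the union, it is outside each of the $k$ closures. Hence $(1-\theta(a/k))^k\geq1-\theta(a)>0$, which gives $\theta(a/k)\to0$. We conclude since $\theta$ is nondecreasing.
\end{proof}

Let $M>0$ and $W_n=[nM/\eps,(n+1)M/\eps)$ for $n\in\N$. We call $(x,n)$ a \emph{seed} if, during $W_n$, the site $x$ has either no noise mark or a noise mark with label at most $r$. The seeds form a set of density $a\leq e^{-M}+Mr$, which we extend independently to $n<0$. Let $A$ be the set of $(x,n)$ such that $(x,n)$ or $(x,n-1)$ is a seed.

We can realize the indicator of the seeds as a product $\alpha(x,n)\beta(x,n)$ of independent Bernoulli variables of parameter $\sqrt a$. Then $A$ is contained in $\{(x,n):\alpha(x,n)=1\text{ or }\beta(x,n-1)=1\}$, which has density at most $2\sqrt a$.

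We claim that for the dynamics started from $\mathbf 1$, almost surely, if $\eta_t(x)=0$ and $t\in W_n$, then $(x,n)$ belongs to the $\cU'$-closure of $A$. Suppose that $(x,n)\notin A$. If $n\geq1$, a noise mark sets the spin at $x$ to $1$ during $W_{n-1}$; if $n=0$, this spin is $1$ at time $0$. Moreover, no noise mark creates a zero at $x$ during $W_{n-1}$ or $W_n$. So $x$ has an update at a time $t'\leq t$ with $t'\in W_{n'}$ and $n'\in\{n-1,n\}$. At that time, the configuration vanishes on $x+X$ for some $X\in\cU$. By definition of $\cU'$, it is enough to prove the claim for the pairs $(x+y,t')$, $y\in X$.

Iterating this gives a finitely branching tree whose leaves are in $A$ and whose branches follow chains of rings. By \eqref{eq_chain}, there is almost surely no infinite chain. The tree is thus finite, and the claim follows by induction from its leaves.

We deduce that for all $t\geq0$ and $\eps>0$,
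\[
\PP_{\mathbf 1}(\eta_t(0)=0)\leq\theta\Big(2\sqrt{e^{-M}+Mr}\Big)
\]
as soon as the argument of $\theta$ is at most $1$. By Lemma \ref{lem_theta}, we can choose $M$ large and then $r_0$ small so that this is at most $q/4$ for all $r\leq r_0$. This proves \eqref{eq_two} and the theorem.\qed

\end{document}
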